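\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting positive solutions to an indefinite Neumann problem]{A short proof of non-existence and multiplicity \\ of positive solutions to an indefinite \\ Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem
\begin{equation*}
\begin{cases}
\, -u''=a_{\lambda,\mu}(t)\,u^{2}(1-u), & t\in(0,1),\\
\, u'(0)=u'(1)=0,
\end{cases}
\end{equation*}
whose weight equals $-\mu<0$ on a centered subinterval and $\lambda>0$ elsewhere. Feltrin, Sovrano and Tellini found regions of the $(\lambda,\mu)$-plane with no solutions in $(0,1)$ and regions with at least one, two, four or eight, together with a sharp threshold $\lambda^{*}$. We give a short, self-contained proof of their three theorems. A Riccati equation yields non-existence and the first two solutions. Eight solutions come from nine alternating signs of a scalar shooting function. The argument also gives the exact lower threshold in $\mu$, and an explicit $K^{*}$ such that eight solutions exist whenever $\lambda\geq\lambda^{*}$ and $\mu>K^{*}\lambda$.
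\end{abstract}

\maketitle

\section{Introduction and main results}\label{section-1}

This note deals with the boundary value problem
\begin{equation}\label{eq-main}
\begin{cases}
\, -u''=a_{\lambda,\mu}(t)\,g(u), & t\in(0,1),\\
\, u'(0)=u'(1)=0,
\end{cases}
\end{equation}
where $\sigma\in(0,\frac12)$ is fixed, $\lambda,\mu>0$ are parameters, and
\begin{equation*}
g(u)=u^{2}(1-u),\qquad
a_{\lambda,\mu}(t)=
\begin{cases}
\, \lambda, & t\in[0,\sigma]\cup[1-\sigma,1],\\
\, -\mu, & t\in(\sigma,1-\sigma).
\end{cases}
\end{equation*}
The equilibria $0$ and $1$ are not counted.

\begin{definition*}
By a \textit{solution} of~\eqref{eq-main} we mean a function $u\colon[0,1]\to(0,1)$ of class $\mathcal{C}^{1}$, with absolutely continuous derivative, which satisfies the equation almost everywhere and the boundary conditions.
\end{definition*}

Problem~\eqref{eq-main} describes steady states of Nagylaki's migration-selection model~\cite{Na-75} in the case of complete dominance. For general weights with two positive humps, Feltrin and Sovrano obtained three~\cite{FeSo-18na} and then eight~\cite{FeSo-18non} solutions, taking first $\lambda$ and then $\mu$ large. Boscaggin, Feltrin and Sovrano~\cite{BoFeSo-20} treated any number of humps by degree theory. For the step weight above, Feltrin, Sovrano and Tellini~\cite{FeSoTe-22} considered all $\lambda>0$ and showed that a single value $\lambda^{*}$ separates non-existence from high multiplicity when $\mu$ is large. Their proof is a detailed study of three connection times between two curves in the phase-plane. Our aim is to prove their main theorems without that study.

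We use the same $\lambda^{*}>0$, whose definition is recalled in~\eqref{def-lambda}, and we set
\begin{equation*}
L:=1-2\sigma,\qquad k:=\sqrt{\lambda}\tanh(\sqrt{\lambda}\,\sigma),\qquad
\mu_{2}^{*}(\lambda):=\frac{2\lambda\sigma}{L},\qquad K^{*}:=\frac{128\pi^{2}\sigma}{L^{2}}.
\end{equation*}
We let $\mu_{1}^{*}(\lambda)$ be the unique root $\mu>0$ of
\begin{equation}\label{def-mu1}
\frac{2}{\sqrt{\mu}}\arctan\frac{k}{\sqrt{\mu}}=L,
\end{equation}
whose left-hand side decreases strictly from $+\infty$ to $0$. Since $\arctan y<\min\{y,\pi/2\}$ for $y>0$, and $k<\lambda\sigma$, we have
\begin{equation}\label{eq-order}
0<\mu_{1}^{*}(\lambda)<\mu_{2}^{*}(\lambda)<K^{*}\lambda,\qquad \mu_{1}^{*}(\lambda)<\pi^{2}/L^{2}.
\end{equation}
The first result concerns non-existence.

\begin{theorem}\label{th-1}
Set $\mu_{0}^{*}(\lambda):=\mu_{1}^{*}(\lambda)$.
\begin{enumerate}
\item[$(i)$] If $\lambda>0$ and $0<\mu<\mu_{0}^{*}(\lambda)$, then~\eqref{eq-main} has no solution.
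\item[$(ii)$] If $0<\lambda<\lambda^{*}$, there is $\mu_{0}^{**}(\lambda)>\mu_{0}^{*}(\lambda)$ such that~\eqref{eq-main} has no solution for $\mu>\mu_{0}^{**}(\lambda)$.
\end{enumerate}
\end{theorem}

The second one gives existence and multiplicity on both sides of $\lambda^{*}$.

\begin{theorem}\label{th-2}
Set $\mu_{4}^{*}(\lambda)=\mu_{8}^{*}(\lambda):=K^{*}\lambda$.
\begin{enumerate}
\item[$(i)$] If $0<\lambda<\lambda^{*}$, there is $\mu_{2}^{**}(\lambda)\in(\mu_{2}^{*}(\lambda),\mu_{0}^{**}(\lambda)]$ such that~\eqref{eq-main} has
\begin{itemize}
\item[$(i.a)$] at least one solution for $\mu_{1}^{*}(\lambda)<\mu<\mu_{2}^{**}(\lambda)$;
\item[$(i.b)$] at least two solutions for $\mu_{2}^{*}(\lambda)<\mu<\mu_{2}^{**}(\lambda)$.
\end{itemize}
\item[$(ii)$] If $\lambda\geq\lambda^{*}$, then~\eqref{eq-main} has
\begin{itemize}
\item[$(ii.a)$] at least one solution for $\mu>\mu_{1}^{*}(\lambda)$;
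\item[$(ii.b)$] at least two solutions for $\mu>\mu_{2}^{*}(\lambda)$;
\item[$(ii.c)$] at least four solutions for $\mu>\mu_{4}^{*}(\lambda)$;
\item[$(ii.d)$] at least eight solutions for $\mu>\mu_{8}^{*}(\lambda)$.
\end{itemize}
\end{enumerate}
\end{theorem}

By~\eqref{eq-order}, these statements contain \cite[Theorems~1.1 and~1.2]{FeSoTe-22}, which assert the existence of such thresholds with $\mu_{0}^{*}\leq\mu_{1}^{*}<\mu_{2}^{*}\leq\mu_{4}^{*}\leq\mu_{8}^{*}$. That one can take $\mu_{0}^{*}=\mu_{1}^{*}$ is the first of the two equalities conjectured in \cite[Remark~5.1]{FeSoTe-22}. The constant $K^{*}$ is not claimed to be optimal: we do not locate the onset of four or eight solutions, and we do not discuss the bifurcation diagrams of~\cite{FeSoTe-22}.

If $\mu=K\lambda$, then $\lambda$ multiplies a fixed weight, as is customary in population genetics (see~\cite{LoNiSu-10,Na-20}). Since our $\mu_{8}^{*}$ is linear in $\lambda$, this case needs no separate analysis.

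\begin{theorem}\label{th-3}
Let $\mu=K\lambda$ with $K>0$. Then~\eqref{eq-main} has
\begin{enumerate}
\item[$(i)$] at least one solution if $\lambda>\max\{\lambda^{*},\pi^{2}/(KL^{2})\}$;
\item[$(ii)$] at least two solutions if $K>2\sigma/L$ and $\lambda\geq\lambda^{*}$;
\item[$(iii)$] at least eight solutions if $K>K^{*}$ and $\lambda\geq\lambda^{*}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{FeSoTe-22}: in the notation used there, take $K_{4}=K^{*}$, $K_{8}=2K^{*}$ and $\lambda_{4}^{*}(K)=\lambda_{8}^{*}(K)=\lambda^{*}$.

Several of our tools come from earlier work. The variable $-u'/g(u)$ is taken from Boscaggin and Zanolin~\cite{BoZa-15}. Boscaggin and Garrione~\cite{BoGa-16a,BoGa-16b} used it, for other nonlinearities, to prove existence when the mean of the weight is near zero and non-existence for extreme values of $\mu$. The extension of $g$ by zero, and the three passages of the shooting curve across the strip $0<u<1$, are as in~\cite{FeSo-18non}. Sorting functions by their maximum on a positivity interval is familiar from~\cite{BoFeSo-20}, and Lemma~\ref{lem-KO} is an estimate of Keller--Osserman type~\cite{Ke-57,Os-57}. The value $\mu_{2}^{*}$ and the left-hand side of~\eqref{def-mu1} appear in~\cite{FeSoTe-22}.

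The simplification comes from two observations. First, the Riccati equation for $-u'/g(u)$ remains regular at both equilibria, and this replaces the monotonicity lemmas and asymptotic expansions for the connection times. Second, the sign of $u'(1)$ is forced when $\max_{[1-\sigma,1]}u$ takes one of two particular values, so no planar curves have to be intersected. Only the basic theory of the Cauchy problem is used without proof.

\medskip

Sections~\ref{section-2} and~\ref{section-3} treat the intervals where the weight is positive and negative, respectively. Section~\ref{section-4} determines the sign of $u'(\frac12)$ near the equilibria. Theorems~\ref{th-1} and~\ref{th-2} are proved in Section~\ref{section-5}, and Theorem~\ref{th-3} in Section~\ref{section-6}.

\section{Shooting in $[0,\sigma]$ and $[1-\sigma,1]$}\label{section-2}

Write $a=a_{\lambda,\mu}$, $J=[\sigma,1-\sigma]$ and $G(u)=\int_{0}^{u}g$. Extend $g$ by zero outside $[0,1]$, so that $g$ is globally Lipschitz and $0\leq g(u)\leq u^{2}$. We call \textit{trajectory} any function satisfying $-u''=a(t)g(u)$ on $[0,1]$, with no condition on its range or boundary values. A trajectory is concave on $[0,\sigma]$ and on $[1-\sigma,1]$, and convex on $J$. The \textit{reflection} $t\mapsto u(1-t)$ of a trajectory is a trajectory, and that of a solution is a solution.

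For $s\in[0,1]$, let $u_{s}$ be the trajectory with $u_{s}(0)=s$ and $u_{s}'(0)=0$. It is non-increasing on $[0,\sigma]$ and depends continuously on $(s,\mu)$ in $\mathcal{C}^{1}([0,1])$. We work with the three continuous functions
\begin{equation*}
E(s):=u_{s}'(\tfrac12),\qquad F(s):=u_{s}'(1),\qquad R(s):=\max_{[1-\sigma,1]}u_{s}.
\end{equation*}

\begin{lemma}\label{lem-exit}
Let $s\in(0,1)$. If $u_{s}(t_{0})\leq0$, then $u_{s}'<0$ on $[t_{0},1]$. If $u_{s}(t_{0})\geq1$, then $u_{s}'>0$ on $[t_{0},1]$. Moreover, $u_{s}$ is a solution of~\eqref{eq-main} whenever $F(s)=0$ or $E(s)=0$.
\end{lemma}

\begin{proof}
When $u_{s}$ first reaches $0$ or $1$, its slope is nonzero, by uniqueness for the Cauchy problem. From then on it is affine and moves away from $[0,1]$. This proves the first two claims and shows that $F(s)=0$ forces $0<u_{s}<1$. If $E(s)=0$, then $u_{s}$ and its reflection have the same Cauchy data at $\frac12$. Hence they coincide, and $F(s)=0$.
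\end{proof}

For $s\in(0,1)$, let $U_{s}$ solve $U''=-g(U)$ with $U(0)=s$, $U'(0)=0$. Then $u_{s}(t)=U_{s}(\sqrt{\lambda}\,t)$ on $[0,\sigma]$. The function $U_{s}$ is concave and decreasing for $t>0$, and by conservation of energy it vanishes at
\begin{equation*}
T(s)=\int_{0}^{s}\frac{\mathrm{d}\xi}{\sqrt{2(G(s)-G(\xi))}}.
\end{equation*}
This zero is simple, so $T$ is continuous. As $s\to1^{-}$, we have $U_{s}\to1$ locally uniformly, so $T(s)\to+\infty$. Also $U_{s}''\geq-s^{2}$ for $t\geq 0$, whence
\begin{equation}\label{eq-T}
T(s)^{2}\geq 2/s.
\end{equation}
Therefore $T$ attains its minimum at some $s^{*}\in(0,1)$. As in \cite[Proposition~2.1]{FeSoTe-22}, we put
\begin{equation}\label{def-lambda}
\lambda^{*}:=\bigl(T(s^{*})/\sigma\bigr)^{2}.
\end{equation}
Thus, if $\lambda<\lambda^{*}$, then $0<u_{s}<1$ on $[0,\sigma]$ for every $s\in(0,1)$. If $\lambda\geq\lambda^{*}$, then $u_{s^{*}}(\sigma)\leq0$, and Lemma~\ref{lem-exit} gives
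\begin{equation}\label{eq-sstar}
E(s^{*})<0,\qquad R(s^{*})<0.
\end{equation}
The value $s^{*}$ also forces a sign at the other end of the interval.

\begin{lemma}\label{lem-high}
Let $\lambda\geq\lambda^{*}$ and $s\in(0,1)$. If $R(s)=s^{*}$, then $F(s)<0$.
\end{lemma}

\begin{proof}
Suppose $F(s)\geq0$ and write $u=u_{s}$. By Lemma~\ref{lem-exit}, $u>0$. On $[1-\sigma,1]$, the function $u$ is then strictly concave, so it increases up to $u(1)=s^{*}$, and
\begin{equation*}
(u')^{2}=F(s)^{2}+2\lambda\bigl(G(s^{*})-G(u)\bigr).
\end{equation*}
Since $u(1-\sigma)>0$, we reach the contradiction
\begin{equation*}
\sigma\leq\int_{u(1-\sigma)}^{s^{*}}\frac{\mathrm{d}\xi}{\sqrt{2\lambda(G(s^{*})-G(\xi))}}<\frac{T(s^{*})}{\sqrt{\lambda}}\leq\sigma.\qedhere
\end{equation*}
\end{proof}

\section{Escape estimates in $(\sigma,1-\sigma)$}\label{section-3}

In this section, $\lambda\geq\lambda^{*}$ and $\mu>K^{*}\lambda$. The second value which forces a sign is
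\begin{equation*}
r:=\frac{1}{2\lambda\sigma}.
\end{equation*}
By~\eqref{eq-T} and~\eqref{def-lambda}, $\lambda\sigma^{2}\geq2/s^{*}$. Hence $r\leq\sigma s^{*}/4$, and in particular $r<s^{*}$ and $r<\frac14$.

\begin{lemma}\label{lem-KO}
If a trajectory $u$ satisfies $r/2\leq\min_{J}u\leq r$, then $\max_{J}u\geq1$.
\end{lemma}

\begin{proof}
Suppose $u<1$ on $J$, and let $m=u(t_{0})$ be its minimum there. For $x\in[m,1]$ and $\theta\in[0,1]$, the point $\xi=(1-\theta)m+\theta x$ satisfies $\xi\geq\theta x$ and $1-\xi\geq\frac34(1-\theta)$, because $m<\frac14$. Therefore
\begin{equation*}
G(x)-G(m)\geq\frac34\,(x-m)\,x^{2}\int_{0}^{1}\theta^{2}(1-\theta)\,\mathrm{d}\theta=\frac{x^{2}(x-m)}{16}.
\end{equation*}
Conservation of energy on $J$ gives $(u')^{2}\geq2\mu(G(u)-G(m))\geq\mu u^{2}(u-m)/8$. By strict convexity, $u$ is strictly monotone on each side of $t_{0}$ in $J$. Adding the lengths of the two sides, we get
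\begin{equation*}
L\leq2\sqrt{\frac{8}{\mu}}\int_{m}^{+\infty}\frac{\mathrm{d}x}{x\sqrt{x-m}}=2\pi\sqrt{\frac{8}{\mu m}}.
\end{equation*}
As $m\geq r/2=1/(4\lambda\sigma)$, this yields $\mu\leq K^{*}\lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-low}
If a trajectory $u$ satisfies $u'(0)\geq0$ and $\max_{[0,\sigma]}u=r$, then $u(1-\sigma)\geq1$. Consequently, $R(r)\geq1$, and $F(s)>0$ for every $s\in(0,1)$ with $R(s)=r$.
\end{lemma}

\begin{proof}
On $[0,\sigma]$ we have $u''\geq-\lambda r^{2}$, so $u'\geq-\lambda\sigma r^{2}=-r/2$. By convexity, the bound $u'\geq-r/2$ persists on $J$. Since $u$ takes the value $r$ in $[0,\sigma]$, it follows that $u\geq r/2$ on $J$. Also $u(\sigma)\leq r$, so Lemma~\ref{lem-KO} gives $\max_{J}u\geq1$. By convexity, this maximum is attained at $1-\sigma$.

Taking $u=u_{r}$ gives $R(r)\geq1$. If $R(s)=r$ and $F(s)\leq0$, the first claim applies to the reflection of $u_{s}$ and gives $u_{s}(\sigma)\geq1$. This is impossible, as $u_{s}(\sigma)\leq s<1$.
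\end{proof}

\section{Analysis of the slope at $t=\frac12$}\label{section-4}

Let now $\lambda,\mu>0$ be arbitrary. For $s\in[0,1]$, let $(x_{s},z_{s})$ be the maximal solution of
\begin{equation}\label{eq-riccati}
\begin{cases}
\, x'=-g(x)\,z, & x(0)=s,\\
\, z'=a(t)+g'(x)\,z^{2}, & z(0)=0,
\end{cases}
\end{equation}
where $g$ denotes the polynomial $x^{2}(1-x)$. For $s\in(0,1)$, differentiation shows that
\begin{equation*}
x_{s}=u_{s},\qquad z_{s}=-\frac{u_{s}'}{g(u_{s})}
\end{equation*}
as long as $0<u_{s}<1$, and $z_{s}$ blows up if $u_{s}$ reaches $0$ or $1$. So, wherever it is defined, $z_{s}$ has the sign of $-u_{s}'$. The vector field in~\eqref{eq-riccati} is polynomial in $(x,z)$, hence continuous dependence on $s$ holds up to $s=0$ and $s=1$.

For these two values the system can be solved explicitly. Since $g'(0)=0$, we have $x_{0}\equiv0$ and $z_{0}(t)=\int_{0}^{t}a$. Since $g'(1)=-1$, we have $x_{1}\equiv1$ and $z_{1}'=a-z_{1}^{2}$. Thus $z_{1}(t)=\sqrt{\lambda}\tanh(\sqrt{\lambda}\,t)$ on $[0,\sigma]$, while on $J$, until blow-up,
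\begin{equation}\label{eq-z1}
z_{1}(t)=\sqrt{\mu}\,\tan\bigl(\sqrt{\mu}\,(t_{1}-t)\bigr),\qquad t_{1}:=\sigma+\frac{1}{\sqrt{\mu}}\arctan\frac{k}{\sqrt{\mu}}.
\end{equation}
By~\eqref{def-mu1}, $t_{1}>\frac12$ if $\mu<\mu_{1}^{*}(\lambda)$, and $t_{1}<\frac12$ if $\mu>\mu_{1}^{*}(\lambda)$.

\begin{proposition}\label{pr-ends}
For fixed $\lambda,\mu>0$, the function $E$ has the following signs.
\begin{enumerate}
\item[$(i)$] If $\mu>\mu_{1}^{*}(\lambda)$, then $E(s)>0$ for all $s<1$ close to $1$.
\item[$(ii)$] If $\mu>\mu_{2}^{*}(\lambda)$, then $E(s)>0$ for all small $s>0$.
\item[$(iii)$] If $\mu\leq\mu_{2}^{*}(\lambda)$, then $E(s)<0$ for all small $s>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ By~\eqref{eq-z1}, $z_{1}(\tau)<0$ for some $\tau\in(t_{1},\frac12)$. For $s$ close to $1$ we then have $z_{s}(\tau)<0$, that is, $u_{s}'(\tau)>0$. Convexity on $J$ gives $E(s)>0$.

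$(ii)$ and $(iii)$. For small $s>0$, the solution $(x_{s},z_{s})$ exists on $[0,\frac12]$ and is uniformly close to $(0,z_{0})$. Integrating~\eqref{eq-riccati}, we find
\begin{equation*}
z_{s}(\tfrac12)=\frac{L}{2}\bigl(\mu_{2}^{*}(\lambda)-\mu\bigr)+\int_{0}^{1/2}g'(u_{s})\,z_{s}^{2}\,\mathrm{d}t.
\end{equation*}
The integral tends to $0$ with $s$, which proves $(ii)$. It is positive for small $s$, because $g'>0$ on $(0,\frac23)$ and $z_{s}\not\equiv0$. This proves $(iii)$.
\end{proof}

\section{Proofs of Theorem~\ref{th-1} and Theorem~\ref{th-2}}\label{section-5}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Suppose that $u_{s}$ is a solution, so that $z=z_{s}$ is defined on $[0,1]$. Reflection changes the sign of $u_{s}'(\frac12)$, so we may prescribe either $u_{s}'(\frac12)\geq0$ or $u_{s}'(\frac12)\leq0$. Note that $|g'|\leq1$ on $[0,1]$.

\smallskip\noindent
$(i)$ Let $\mu<\mu_{1}^{*}(\lambda)$, and assume $u_{s}'(\frac12)\geq0$. By~\eqref{eq-z1}, $z_{1}$ exists on $[0,\frac12]$ and $z_{1}(\frac12)>0$. Since $z'\geq a-z^{2}$, the difference $d=z-z_{1}$ satisfies $d'\geq-(z+z_{1})\,d$ and $d(0)=0$. Hence $d\geq0$ and $z(\frac12)>0$, that is, $u_{s}'(\frac12)<0$, a contradiction.

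\smallskip\noindent
$(ii)$ Let $\lambda<\lambda^{*}$. Then the solution of~\eqref{eq-riccati} exists on $[0,\sigma]$ for every initial value in $[0,1]$. By continuous dependence,
\begin{equation*}
C:=\max_{\eta\in[0,1]}z_{\eta}(\sigma)
\end{equation*}
is finite, and it does not depend on $\mu$. Set $\mu_{0}^{**}(\lambda):=C^{2}+2C/L$. As $C\geq z_{0}(\sigma)=\lambda\sigma$, we have $\mu_{0}^{**}(\lambda)>\mu_{2}^{*}(\lambda)>\mu_{0}^{*}(\lambda)$.

Let $\mu>\mu_{0}^{**}(\lambda)$, and assume $u_{s}'(\frac12)\leq0$. By convexity, $z\geq0$ on $[\sigma,\frac12]$. On this interval $z'\leq z^{2}-\mu$, with $z(\sigma)\leq C$ and $\mu>C^{2}$, so $z$ cannot rise above $C$. Therefore
\begin{equation*}
0\leq z(\tfrac12)\leq C-(\mu-C^{2})\,\frac{L}{2}<0,
\end{equation*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
By Lemma~\ref{lem-exit}, it suffices to count zeros of $E$ or of $F$ in $(0,1)$.

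\smallskip\noindent
\textit{Step~1. One and two solutions.} If $\mu_{1}^{*}(\lambda)<\mu\leq\mu_{2}^{*}(\lambda)$, Proposition~\ref{pr-ends} shows that $E$ is negative near $0$ and positive near $1$, so it has a zero. If $\mu>\mu_{2}^{*}(\lambda)$, then $E$ is positive near both endpoints, so it has two zeros as soon as it is negative somewhere.

For $\lambda\geq\lambda^{*}$, we have $E(s^{*})<0$ for every $\mu$, by~\eqref{eq-sstar}. This proves $(ii.a)$ and $(ii.b)$.

For $\lambda<\lambda^{*}$, Proposition~\ref{pr-ends}~$(iii)$ provides $\hat{s}\in(0,1)$ with $E(\hat{s})<0$ when $\mu=\mu_{2}^{*}(\lambda)$. By continuity, this inequality persists for $\mu$ in some interval $(\mu_{2}^{*}(\lambda),\mu_{2}^{**}(\lambda))$, and Theorem~\ref{th-1} forces $\mu_{2}^{**}(\lambda)\leq\mu_{0}^{**}(\lambda)$. This proves $(i.a)$ and $(i.b)$.

\smallskip\noindent
\textit{Step~2. Four and eight solutions.} Let $\lambda\geq\lambda^{*}$ and $\mu>K^{*}\lambda$. By Lemmas~\ref{lem-exit}, \ref{lem-high} and~\ref{lem-low}, for $s\in(0,1)$ we have
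\begin{equation}\label{eq-signs}
\begin{aligned}
F(s)&>0 &&\text{if } R(s)=r \text{ or } R(s)\geq1,\\
F(s)&<0 &&\text{if } R(s)=s^{*} \text{ or } R(s)\leq0.
\end{aligned}
\end{equation}
The continuous function $s\mapsto\min_{J}u_{s}$ is non-positive at $s^{*}$ and equals $1$ at $s=1$. So it equals $r$ at some $\bar{s}\in(s^{*},1)$, and Lemmas~\ref{lem-KO} and~\ref{lem-exit} give $R(\bar{s})\geq1$. Together with~\eqref{eq-sstar} and Lemma~\ref{lem-low}, this shows that
\begin{equation*}
R(0)=0,\qquad R(r)\geq1,\qquad R(s^{*})<0,\qquad R(\bar{s})\geq1,
\end{equation*}
where $0<r<s^{*}<\bar{s}<1$. Thus $R$ crosses the range $[0,1]$ upwards, downwards and upwards again, and each time it passes through the levels $r$ and $s^{*}$. By the intermediate value theorem, there are points
\begin{equation*}
0<p_{1}<q_{1}<r<q_{2}<p_{2}<s^{*}<p_{3}<q_{3}<\bar{s}<1
\end{equation*}
with $R(p_{i})=r$ and $R(q_{i})=s^{*}$. By~\eqref{eq-signs}, the signs of $F$ alternate:
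\begin{equation*}
\begin{array}{c|ccccccccc}
s & p_{1} & q_{1} & r & q_{2} & p_{2} & s^{*} & p_{3} & q_{3} & \bar{s}\\
\hline
R(s) & r & s^{*} & \geq1 & s^{*} & r & <0 & r & s^{*} & \geq1\\
F(s) & + & - & + & - & + & - & + & - & +
\end{array}
\end{equation*}
Hence $F$ has at least eight zeros in $(0,1)$, which proves $(ii.c)$ and $(ii.d)$.
\end{proof}

\section{The case $\mu=K\lambda$: Proof of Theorem~\ref{th-3}}\label{section-6}

\begin{proof}[Proof of Theorem~\ref{th-3}]
In all three cases $\lambda\geq\lambda^{*}$, so Theorem~\ref{th-2}~$(ii)$ applies. In case $(i)$, we have $\mu>\pi^{2}/L^{2}>\mu_{1}^{*}(\lambda)$ by~\eqref{eq-order}. In case $(ii)$, we have $\mu>\mu_{2}^{*}(\lambda)$. In case $(iii)$, we have $\mu>\mu_{8}^{*}(\lambda)$.
\end{proof}

\end{document}
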